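\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LW}{\mathit{LW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{\bfseries The Liquid Price of Anarchy of\\ Proportional Allocation with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the proportional allocation (Kelly) mechanism, each agent pays their bid on a divisible resource and receives a share proportional to it. We study its \emph{liquid price of anarchy (POA)} when agents have budgets. Outside the case of pure equilibria with concave valuations, the literature leaves a gap between a lower bound of $2$ and a stated upper bound of $\varphi^2\approx 2.618$, where $\varphi$ is the golden ratio.

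We show that the POA is exactly $8/3$ for subadditive valuations and exactly $\varphi^2$ for fractionally subadditive valuations. Both results hold for any number of resources and for every equilibrium notion from pure Nash to Bayesian coarse correlated equilibria. In particular, the bound of $\varphi^2$ stated by Christodoulou, Sgouritsa and Tang for subadditive valuations does not hold. For concave valuations on one resource, we show that the POA is exactly $2$ for correlated equilibria, between $2.094$ and $2.2$ for coarse correlated equilibria, and between $2.022$ and $2.208$ for Bayes--Nash equilibria. The last two values are thus strictly larger than $2$; we do not determine them exactly.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
Proportional allocation \cite{K97} is a standard mechanism for sharing divisible resources such as bandwidth and computing time. Johari and Tsitsiklis \cite{JT04} proved that, for concave valuations, its pure Nash equilibria lose at most a quarter of the optimal social welfare.

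Users of such systems typically have budgets. An agent with a high value and a small budget cannot express that value, so the usual benchmark in this setting is the \emph{liquid} (or \emph{effective}) \emph{welfare} \cite{DP14,ST13}, which caps each agent's value at their budget. Users may also be uncertain about their competitors, or choose their bids by no-regret learning. This leads to the question we address: \emph{How much liquid welfare does proportional allocation guarantee, and how does the answer depend on the valuations and on the equilibrium notion?}

\paragraph{State of the Art.}
Caragiannis and Voudouris \cite{CV16} considered one resource and concave valuations. They showed that the liquid POA of coarse correlated equilibria (CCE) and Bayes--Nash equilibria (BNE) lies between $2$ and $2.78$. They later proved that it is exactly $2$ for pure Nash equilibria (PNE) \cite{CV21}.

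Christodoulou, Sgouritsa and Tang \cite{CST16} introduced subadditive valuations over many resources and showed that, without budgets, the POA is exactly $2$. With budgets, they state an upper bound of $\varphi^2$ for CCE with subadditive valuations, and for BNE with concave valuations on one resource (Theorems 15 and 16 of the arXiv version). We are not aware of any better upper bound, of any lower bound above $2$ in these settings, or of a bound for BNE with budgets and several resources.

\begin{table}[t]
\centering\small
\begin{tabular}{llcccl}
\toprule
\textbf{Valuations} & \textbf{Equilibria} & \textbf{Previous} & \textbf{POA (LB)} & \textbf{POA (UB)} & \textbf{Statements}\\
\midrule
subadditive & PNE to BCCE & $[2,\varphi^2]^{*}$ & $8/3$ & $8/3$ & Thm.~\ref{thm:ub}, \ref{thm:lb-sub}\\
XOS & PNE to BCCE & $[2,\varphi^2]^{*}$ & $\varphi^2$ & $\varphi^2$ & Thm.~\ref{thm:ub}, \ref{thm:lb-xos}\\
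\midrule
concave & CE & $[2,\varphi^2]$ & $2$ \cite{CV16} & $2$ & Thm.~\ref{thm:bne}\\
concave & CCE & $[2,\varphi^2]$ & $375/179$ & $11/5$ & Thm.~\ref{thm:cce}, \ref{thm:lb-cce}\\
concave & BNE & $[2,\varphi^2]$ & $89/44$ & $(3+\sqrt2)/2$ & Thm.~\ref{thm:bne}, \ref{thm:lb-bne}\\
\bottomrule
\end{tabular}
\caption{Bounds on the liquid POA. The first two rows allow any number of resources, and the others concern one resource. The starred upper bound was stated for complete information; it is refuted in the subadditive case.}
\label{tab}
\end{table}

\paragraph{Our Contributions.}
Our results are collected in Table~\ref{tab}.
\begin{enumerate}
\item We settle the liquid POA for subadditive valuations: it is $8/3$. The upper bound covers Bayesian coarse correlated equilibria (BCCE) on any number of resources. The lower bound is a pure equilibrium with two agents, one resource and continuous valuations. Since $8/3>\varphi^2$, this corrects the bound in \cite{CST16}.
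\item We settle the liquid POA for fractionally subadditive (XOS) valuations: it is $\varphi^2$. The constant of \cite{CST16} is therefore the right one for this smaller class. The lower bound and the extension to incomplete information are new.
\item For concave valuations on one resource, we improve the upper bound from $2.618$ to $2$ for correlated equilibria (CE), to $2.2$ for CCE, and to less than $2.208$ for BNE. We also show that the guarantee of $2$ fails for both CCE and BNE. Gaps of about $0.11$ and $0.18$ remain in these two cases.
\end{enumerate}

\paragraph{Our Techniques.}
Each upper bound is obtained from an inequality for a single agent. As in \cite{CV16}, agents whose value exceeds their budget are handled separately, without any deviation.

For subadditive valuations, the agent bids a scaled sample of the competing bids. With two samples this is the swapping argument of \cite{FFGL13,CST16}. We add a cyclic version with three samples. Each version alone gives a bound of $3$, and a mixture of the two gives $8/3$.

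For concave valuations and CCE, we weight each agent's deviation inequality separately. This is the calibration technique of Colini-Baldeschi et al.\ \cite{CKK25}, whose weights depend on the agent's payment sensitivity and are at most $1$. Our weights depend on the agent's optimal share and can be as large as $36/11$. A weight above $1$ lets us use the fact that a share won against a positive bid has to be paid for. For CE and BNE we use first-order conditions instead, in the spirit of \cite{JT04,RS15}.

\paragraph{Further Related Work.}
Syrgkanis and Tardos \cite{ST13} compare the \emph{uncapped} equilibrium welfare of proportional allocation with the optimal liquid welfare, which gives a weaker guarantee than the one studied here. Without budgets, Correa et al.\ \cite{CSS13} consider non-concave valuations, and Caragiannis et al.\ \cite{CFS26} analyze a family of mechanisms that generalizes proportional allocation. The liquid POA of auctions is studied by Azar et al.\ \cite{AFGR17} and by Kroll et al.\ \cite{KST26}; the latter combine a budget-feasible form of semi-smoothness with a linear program.

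\section{Preliminaries}

\paragraph{Proportional Allocation.}
There are $n$ agents and $m$ divisible resources of unit supply. Agent $i$ has a \emph{type} $\tau_i=(v_i,c_i)$, consisting of a valuation $v_i:[0,1]^m\to\mathbb R_{\ge0}$ and a budget $c_i>0$. Valuations are non-decreasing and satisfy $v_i(0)=0$. For a vector $z$, write $|z|=\sum_jz_j$.

A bid $b_i\in\mathbb R^m_{\ge0}$ is \emph{feasible} if $|b_i|\le c_i$. Agent $i$ receives the share $x_{ij}=b_{ij}/\sum_kb_{kj}$ of resource $j$ and has utility $v_i(x_i)-|b_i|$. A resource on which all bids are zero is divided by an arbitrary fixed rule.

\paragraph{Valuation Functions.}
\begin{definition}
A valuation $v$ is \emph{subadditive} if $v(x+y)\le v(x)+v(y)$ whenever $x,y,x+y\in[0,1]^m$. It is \emph{fractionally subadditive (XOS)} if $v(x)=\max_\ell\sum_jv^\ell_j(x_j)$ for some family of concave non-decreasing functions with $v_j^\ell(0)=0$. We call it \emph{concave} if $m=1$ and $v$ is concave and continuous.
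\end{definition}
Concave valuations are XOS, and XOS valuations are subadditive.

\paragraph{Equilibrium Notions.}
Types are drawn independently. To avoid questions of measurability, we take their distributions to have finite support. A \emph{strategy} maps each type of an agent to a feasible bid.

A \emph{BCCE} is a random strategy profile, drawn independently of the types, in which no type of any agent gains in expectation by switching to a fixed feasible bid. These equilibria describe the outcomes of no-regret learning in Bayesian games \cite{HST15}. A BCCE is a \emph{BNE} if the agents' strategies are mutually independent.

Under complete information each agent has one type, and a BCCE is called a \emph{CCE}. A CCE is a \emph{CE} if, almost surely, each agent's bid is a best response to the other bids conditional on it. It is a \emph{PNE} if it is deterministic. Every class contains the PNE and is contained in the BCCE.

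\paragraph{Liquid Price of Anarchy.}
Following \cite{CV16,CST16}, the liquid welfare of an equilibrium caps each agent's expected value. We compare it with the expected optimum over allocations $o$ with $\sum_io_{ij}\le1$:
\[
\LW=\sum_i\E_{\tau_i}\big[\min\{\E[v_i(x_i)\mid\tau_i],\,c_i\}\big],
\qquad
\OPT=\E_\tau\Big[\sup_o\sum_i\min\{v_i(o_i),c_i\}\Big].
\]
The \emph{POA} is the supremum of $\OPT/\LW$ over the instances and equilibria under consideration.

\paragraph{Notation for a Single Agent.}
Fix a BCCE, and let $\pi=\E[\sum_ib_i]$ be the vector of expected prices. When we fix an agent and a type $(v,c)$, all expectations are conditional on that type. We then write $b$ and $x$ for the agent's bid and share, $B$ for the sum of the other agents' bids, and
\[
\bar v=\E[v(x)],\qquad \bar p=\E|b|,\qquad \bar u=\bar v-\bar p .
\]
The law of $B$ does not depend on the agent's type, so $\E B\le\pi$. Under complete information, $\pi=\E B+\E b$.

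Let $\chi(z,B)_j=z_j/(z_j+B_j)$ if $z_j>0$, and $\chi(z,B)_j=0$ otherwise. The equilibrium condition gives
\begin{equation}\label{eq:dev}
\bar u\ \ge\ \E\big[v(\chi(z,B))\big]-|z|\qquad\text{for all $z\ge0$ with $|z|\le c$}.
\end{equation}
In particular, $\bar u\ge0$.

\section{From Individual to Global Guarantees}

All our upper bounds rely on the following lemma.

\begin{lemma}\label{lem:global}
Fix a BCCE and $\gamma\ge0$. Suppose that every type with $\bar v<c$ of every agent satisfies
\begin{equation}\label{eq:local}
\min\{v(o),c\}\ \le\ \bar v+\gamma\,(\bar u+o\cdot\pi)\qquad\text{for all }o\in[0,1]^m .
\end{equation}
Then $\OPT\le(1+\gamma)\LW$.
\end{lemma}

\begin{proof}
We claim that every type satisfies
\begin{equation}\label{eq:alltypes}
\min\{v(o),c\}\le(1+\gamma)\min\{\bar v,c\}+\gamma\,(o\cdot\pi-\bar p).
\end{equation}
If $\bar v<c$, this is \eqref{eq:local}. If $\bar v\ge c$, the right-hand side is at least $c+\gamma(c-\bar p)\ge c$.

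Let $o(\tau)$ be any allocation rule. Apply \eqref{eq:alltypes} to each agent $i$ with $o=o_i(\tau)$, sum over the agents, and take the expectation over $\tau$. The terms $o_i(\tau)\cdot\pi$ sum to at most $|\pi|$, and the expected payments sum to exactly $|\pi|$. Hence $\E[\sum_i\min\{v_i(o_i(\tau)),c_i\}]\le(1+\gamma)\LW$.
\end{proof}

For concave valuations, \cite{CV16} use a larger Bayesian benchmark, in which the cap is applied to $\E[v_i(o_i)\mid\tau_i]$. The lemma covers this benchmark as well: apply \eqref{eq:alltypes} with $o=\E[o_i\mid\tau_i]$ and use Jensen's inequality.

\begin{corollary}\label{cor:smooth}
Let $\lambda\in(0,1]$. If $\bar u\ge\lambda\min\{v(o),c\}-(1-\lambda)\,o\cdot\E B$ for all agents, types and $o\in[0,1]^m$, then $\OPT\le\LW/\lambda$.
\end{corollary}

\begin{proof}
With $\gamma=1/\lambda-1$, the hypothesis reads $\min\{v(o),c\}\le\bar u+\gamma(\bar u+o\cdot\E B)$. This implies \eqref{eq:local}, because $\bar u\le\bar v$ and $\E B\le\pi$.
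\end{proof}

\section{Liquid Welfare Guarantees for Subadditive and XOS Valuations}

\subsection{Deviation Lemmas}

Throughout this subsection, we fix a BCCE, an agent, a type $(v,c)$ and $o\in[0,1]^m$. We write $V=\min\{v(o),c\}$.

\begin{lemma}\label{lem:sub}
If $v$ is subadditive, then for $k\in\{2,3\}$,
\[
\bar u\ \ge\ \frac Vk-\frac{o\cdot\E B}{k-1}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $B^1,\dots,B^k$ be independent copies of $B$, with indices taken modulo $k$. Define
\[
q^l_j=B^l_j+\varepsilon,\qquad z^l_j=\frac{o_jq^l_j}{k-1}.
\]
Let $\hat z^l=z^l$ if $|z^l|\le c$, and $\hat z^l=0$ otherwise. Put $u_l=v(\chi(\hat z^l,B^{l+1}))-|\hat z^l|$. The bid $\hat z^l$ is feasible and independent of $B^{l+1}$, so $\E u_l\le\bar u$ by \eqref{eq:dev}. We show that, for every realization,
\begin{equation}\label{eq:cyc}
\sum_lu_l\ \ge\ V-\sum_l|z^l| .
\end{equation}

\case{Case 1:} $|z^l|>c$ for some $l$. For this index, $u_l=0\ge V-|z^l|$. Every other index $l'$ has $u_{l'}\ge-|z^{l'}|$. Summing gives \eqref{eq:cyc}.

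\case{Case 2:} All $z^l$ are feasible. Fix a resource $j$. Since $o_j\le1$ and $B_j^{l+1}\le q_j^{l+1}$,
\[
\sum_l\chi(z^l,B^{l+1})_j\ \ge\ o_j\sum_l\frac{q_j^l}{q_j^l+(k-1)q_j^{l+1}}
\ \ge\ o_j\,\frac{\big(\sum_lq_j^l\big)^2}{\sum_l(q_j^l)^2+(k-1)\sum_lq_j^lq_j^{l+1}}\ =\ o_j .
\]
The second inequality is Cauchy--Schwarz. The equality holds because, for $k\in\{2,3\}$, the denominator is the expansion of the numerator. The $k$ share vectors therefore sum to at least $o$. Decrease them until they sum to exactly $o$. By monotonicity and subadditivity, their values sum to at least $v(o)\ge V$, which gives \eqref{eq:cyc}.

\medskip\noindent
Take expectations in \eqref{eq:cyc}, divide by $k$, and let $\varepsilon\to0$.
\end{proof}

For XOS valuations a deterministic deviation suffices. We use the one from \cite{CV16}, together with their observation that the inequality is trivial if the deviation is unaffordable.

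\begin{lemma}\label{lem:xos}
If $v$ is XOS, then $\bar u\ge\frac{\mu}{1+\mu}V-\mu\,o\cdot\E B$ for every $\mu>0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $q_j=\E B_j+\varepsilon$ and $z_j=\mu o_jq_j$. If $|z|>c$, then $\bar u\ge0\ge\frac\mu{1+\mu}V-|z|$.

Otherwise, choose a member $(v_j)_j$ of the defining family with $v(o)=\sum_jv_j(o_j)$. We have $\chi(z,B)_j\ge o_js_j$, where $s_j=\mu q_j/(\mu q_j+B_j)$. Concavity gives $v_j(o_js_j)\ge s_jv_j(o_j)$, and Jensen's inequality gives $\E s_j\ge\mu/(1+\mu)$. By \eqref{eq:dev}, again $\bar u\ge\frac\mu{1+\mu}V-|z|$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Price of Anarchy Bounds}

\begin{theorem}\label{thm:ub}
For any number of resources, the POA of BCCE is at most $8/3$ for subadditive valuations and at most $\varphi^2$ for XOS valuations.
\end{theorem}

\begin{proof}
Add the inequalities of Lemma~\ref{lem:sub} for $k=2$ and $k=3$, with weights $1/4$ and $3/4$. This gives $\bar u\ge\frac38V-\frac58\,o\cdot\E B$. For XOS valuations, take $\mu=1/\varphi$ in Lemma~\ref{lem:xos}, so that $\mu/(1+\mu)=\varphi^{-2}=1-\mu$. Both bounds now follow from Corollary~\ref{cor:smooth}.
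\end{proof}

Both matching lower bounds use an opponent with a very high value and a small budget, as in \cite{CV16}.

\begin{lemma}\label{lem:gadget}
Let $v$ be a continuous valuation on one resource and let $C>0$. Suppose that $\varepsilon>0$ maximizes $v(z/(z+C))-z$ over $z\ge0$, and let $\delta=\varepsilon/(\varepsilon+C)$. Then the POA of PNE, for any class containing $v$ and the linear valuations, is at least $(v(1)+C)/(v(\delta)+C)$.
\end{lemma}

\begin{proof}
Agent 1 has valuation $v$ and budget $v(1)\ge\varepsilon$. Agent 2 has valuation $Hx$ and budget $C$, where $H\ge(C+\varepsilon)^2/\varepsilon$. Against the bid $\varepsilon$, the utility of agent 2 has derivative $H\varepsilon/(z+\varepsilon)^2-1\ge0$ on $[0,C]$. Thus $(\varepsilon,C)$ is a PNE, and its liquid welfare is $v(\delta)+C$. Giving agent 2 the share $C/H$ shows that $\OPT\ge v(1-C/H)+C$. Let $H\to\infty$.
\end{proof}

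\begin{theorem}\label{thm:lb-sub}
For subadditive valuations, the POA of PNE is at least $8/3$, even with two agents, one resource and continuous valuations.
\end{theorem}

\begin{proof}
Let $f(x)=1+2x/(1-x)$, with $f(1)=\infty$. For $x\in[0,1]$, define
\[
g(x)=\min_{k\in\{1,2,\dots\}}k\,f(x/k).
\]
The function $g$ is non-decreasing and at most $f$. It has four further properties.
\begin{enumerate}\itemsep0pt
\item[(i)] $g(x+y)\le g(x)+g(y)$. Indeed, $f$ is convex, so $(k+l)f\big(\frac{x+y}{k+l}\big)\le kf(x/k)+lf(y/l)$.
\item[(ii)] $g(1)=\min_{k\ge2}\big(k+2+\frac2{k-1}\big)=6$.
\item[(iii)] $g=f$ on $[0,1/3]$, because there $f\le2$, while every term with $k\ge2$ is at least $2$.
\item[(iv)] $g$ is $25$-Lipschitz. Only terms with $k\le6$ can attain the minimum. Those with $k\ge2$ have slope at most $8$. The term $k=1$ attains it only where $f\le6$, that is, for $x\le5/7$, and there its slope is at most $49/2$.
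\end{enumerate}
Fix $0<\delta\le1/25$. Let $L=g(\delta)/\delta\ge25$ and $v(x)=\min\{g(x),Lx\}$. Then $v$ is non-decreasing and $L$-Lipschitz, with $v(0)=0$, $v(\delta)=f(\delta)$ and $v(1)=6$. It is also subadditive. If $v(x)=Lx$ or $v(y)=Ly$, then $v(x+y)\le v(x)+v(y)$ follows from the Lipschitz property. Otherwise it follows from (i).

Against the bid $C=2$, a share $x$ costs $2x/(1-x)=f(x)-1$. Since $v\le f$, the utility is at most $1$. It equals $1$ at the share $\delta$, which is obtained by bidding $\varepsilon=f(\delta)-1$. By Lemma~\ref{lem:gadget}, the POA is at least $8/(3+\varepsilon)$. Let $\delta\to0$.
\end{proof}

This instance also locates the error in \cite{CST16}. Their deviation lemma asserts, for every real $\lambda\ge1$, a deviation with utility at least $V/(\lambda+1)-o\cdot\pi/\lambda$, and their bound corresponds to $\lambda=\varphi$. For agent 1 and $o=1$, this expression tends to $6/\varphi^2-2/\varphi>1.05$, whereas no bid yields more than $1$. Lemma~\ref{lem:sub} shows that the assertion is true for $\lambda\in\{1,2\}$, and Lemma~\ref{lem:xos} shows that it is true for all $\lambda$ if $v$ is XOS.

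\begin{theorem}\label{thm:lb-xos}
For XOS valuations, the POA of PNE is at least $\varphi^2$, even with two agents and one resource.
\end{theorem}

\begin{proof}
Let $C=\varphi^{-2}$, so that $(1-\sqrt C)^2=C^2$. For small $\varepsilon>0$, let $\delta=\varepsilon/(\varepsilon+C)$ and
\[
v(x)=\max\big\{x,\ (C^2+\varepsilon)\min\{x/\delta,1\}\big\}.
\]
Against the bid $C$, a share $x$ costs $Cx/(1-x)$. Under the first function in the maximum, the best utility is $(1-\sqrt C)^2=C^2$. Under the second, for small $\varepsilon$, the utility increases on $[0,\delta]$ and decreases afterwards, so its maximum is $C^2$ as well. Hence the bid $\varepsilon$ is a best response, and $v(\delta)=C^2+\varepsilon$. As $\varepsilon\to0$, Lemma~\ref{lem:gadget} gives the lower bound $(1+C)/(C^2+C)=\varphi^2$.
\end{proof}

\begin{corollary}
For each of PNE, CE, CCE, BNE and BCCE, the POA is exactly $8/3$ for subadditive valuations and exactly $\varphi^2$ for XOS valuations.
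\end{corollary}

\section{Improved Liquid Welfare Guarantees for Concave Valuations}

In this section there is one resource, and all valuations are concave. In both constructions above, agent 1 obtains positive value almost for free, and bidding more brings no gain. Concavity limits this effect.

\subsection{Coarse Correlated Equilibria}

\begin{theorem}\label{thm:cce}
For concave valuations, the POA of CCE is at most $11/5$.
\end{theorem}

The proof uses three elementary inequalities, which we verify in Appendix~\ref{app:claim}.

\begin{claim}\label{claim}
Let $B>0$ and $b\ge0$, and put $x=b/(b+B)$ and $y=1/(1+6B)$. Then
\[
\text{\rm(a)}\ \ y+\frac B6\ge\frac{11}{36},\qquad
\text{\rm(b)}\ \ y+\frac B6+b-\frac{25}{36}x\ge\frac{11}{36},\qquad
\text{\rm(c)}\ \ \frac yx+\frac B6+b\ge1\ \text{ if }b>0 .
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:cce}]
We verify \eqref{eq:local} with $\gamma=6/5$. Its right-hand side is non-negative and non-decreasing in $o$. By continuity, we may therefore assume that $0<v(o)\le c$. Rescale money so that $v(o)=o$. Then $c\ge o$, and $v(s)\ge\min\{s,o\}$ for all $s$.

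Since $\pi=\E B+\E b$, inequality \eqref{eq:local} is equivalent to $\E G\ge0$, where
\[
G=\tfrac{11}5v(x)-o+\tfrac65\,oB-\tfrac65(1-o)\,b .
\]
For a bid $z\in(0,c]$, put $y=z/(z+B)$ and $R=v(y)-v(x)+b-z$. By \eqref{eq:dev}, $\E R\le0$. It thus suffices to choose $z$ and $K\ge0$, depending only on $o$, such that $G+KR\ge0$ for every realization. Let $\eta=11/36$.

\case{Case 1:} $o\le\eta$. Let $\kappa=6/11$, and take $z=\kappa o$ and $K=11/5$. The coefficient of $b$ in $G+KR$ is positive, so
\[
G+KR\ \ge\ \tfrac{11}5\big(v(y)+\kappa oB-o\big).
\]
This is non-negative if $y\ge o$. If $y<o$, then $v(y)\ge y$, and the AM--GM inequality gives
\[
\frac yo+\kappa B=\frac{\kappa}{z+B}+\kappa(z+B)-\kappa^2o\ \ge\ 2\kappa-\kappa^2\eta=1 .
\]

\case{Case 2:} $o>\eta$. Take $z=1/6$ and $K=36o/5$, and let $r=(1-o)/o$. Then $y=1/(1+6B)$ and
\[
\Psi:=\frac{G+KR}{K}=v(y)-\Big(1-\frac\eta o\Big)v(x)+\Big(1-\frac r6\Big)b+\frac B6-\eta .
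\]
Note that $1-\eta/o>0$. Also, $1-r/6\ge o>0$, because $o\ge1/6$.

Fix a realization. The expression $\Psi$ is affine in $v$ and depends on $v$ only through $v(x)$ and $v(y)$. We may therefore replace $v$ by its piecewise linear interpolation at $0,x,y,o,1$. This interpolation is a non-negative combination of functions $\min\{s,\theta\}$ with $\theta\in(0,1]$. Normalizing each of them to have value $o$ at $o$ makes the combination convex. Hence it suffices to treat
\[
v(s)=a\min\{s,\theta\},\qquad a=\max\{1,o/\theta\}.
\]

If $y\ge\theta$, then $v(y)=a\theta\ge\max\{v(x),o\}$, so $\Psi\ge\eta(a\theta/o-1)\ge0$.

Now let $y<\theta$. Then $B>0$ and $x=b/(b+B)$. If $x>\theta$, lowering $b$ until $x=\theta$ decreases $\Psi$, so assume that $x\le\theta$. We obtain
\[
\Psi=a\Big(y-\Big(1-\frac\eta o\Big)x\Big)+\Big(1-\frac r6\Big)b+\frac B6-\eta .
\]
This is affine in $a$. If $x=0$, it is increasing in $a$. If $x>0$, then either $a=1$ or $1<a\le o/x$. So it is enough to check the values $a=1$ and, for $x>0$, $a=o/x$.

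For $a=1$, the identity $1/o=1+r$ gives
\[
\Psi=\Big(y+\frac B6+b-\frac{25}{36}x-\eta\Big)+r\Big(\eta x-\frac b6\Big).
\]
If $b\le6\eta x$, both terms are non-negative by Claim~\ref{claim}(b). Otherwise, $r<6$ implies that the second term is at least $6\eta x-b$. Then $\Psi\ge(y+B/6-\eta)+(11/6-25/36)x\ge0$ by Claim~\ref{claim}(a).

For $a=o/x$, Claim~\ref{claim}(c) gives
\[
\Psi=o\Big(\frac yx-1\Big)+\Big(1-\frac r6\Big)b+\frac B6\ \ge\ o\Big(\frac yx-1+b+\frac B6\Big)\ \ge\ 0 .
\]

In both cases \eqref{eq:local} holds, and the theorem follows from Lemma~\ref{lem:global}.
\end{proof}

\subsection{Correlated and Bayes--Nash Equilibria}

In a CE or a BNE, almost every realized bid is a best response to a random competing bid. The next lemma records the resulting first-order condition. Its proof is in Appendix~\ref{app:foc}.

\begin{lemma}\label{lem:foc}
Let $B\ge0$ be random with finite mean, and let $b<c$ be a best response to $B$ among the bids in $[0,c]$. After modifying the share $x$ without changing $v(x)$, there is a random supergradient $g\ge0$ of $v$ at $x$ such that
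\[
b=\E[g\,x(1-x)]\qquad\text{and}\qquad \E B\ \ge\ \big(\E[\sqrt g\,(1-x)]\big)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:br}
Let $b\in[0,c]$ be a best response to $B$, with expected value $\bar v$ and utility $\bar u=\bar v-b$. Let $\gamma=(1+\sqrt2)/2$. For every $o\in[0,1]$,
\begin{align}
\min\{v(o),c\}&\le\bar v+\bar u+o\,(\E B+b),\label{eq:ce}\\
\min\{v(o),c\}&\le\bar v+\gamma\,(\bar u+o\,\E B).\label{eq:bne}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\bar u\ge0$. If $b=c$, then $\bar v\ge c$ and both inequalities hold. They also hold if $v(o)=0$. Otherwise, rescale money so that $v(o)=1$, take $x$ and $g$ from Lemma~\ref{lem:foc}, and let $s=\min\{og,1\}$. The supergradient inequality at the points $0$ and $o$ gives
\begin{equation}\label{eq:tangent}
v(x)\ \ge\ gx+\max\{0,1-og\}=gx+1-s .
\end{equation}
Since $\sqrt{og}\ge s$, Lemma~\ref{lem:foc} implies, for every real $\lambda$,
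\begin{equation}\label{eq:price}
o\,\E B\ \ge\ \big(\E[s(1-x)]\big)^2\ \ge\ 2\lambda\,\E[s(1-x)]-\lambda^2 .
\end{equation}

For \eqref{eq:ce}, note that $b\le\E[gx]$ and $(1+o)g\ge2s$. By \eqref{eq:tangent}, and by \eqref{eq:price} with $\lambda=1$,
\[
2\bar v-(1-o)b+o\,\E B\ \ge\ \E\big[2(1-s)+(1+o)gx+2s(1-x)\big]-1\ \ge\ 1 .
\]

For \eqref{eq:bne}, note that $g\ge s$. Hence \eqref{eq:tangent} gives $v(x)\ge1-s+sx$ and $v(x)-gx(1-x)\ge1-s+sx^2$. By \eqref{eq:price}, the right-hand side of \eqref{eq:bne} is at least
\[
\E\Big[(1-s)\big(1+\gamma-\gamma\lambda^2\big)+s\Big(x+\gamma\big(x^2+2\lambda(1-x)-\lambda^2\big)\Big)\Big].
\]
Take $\lambda=1/\sqrt2$. The coefficient of $1-s$ is then $1+\gamma/2$, and the coefficient of $s$ is $1+\gamma(x-1+\lambda)^2$. Both are at least $1$.
\end{proof}

\begin{theorem}\label{thm:bne}
For concave valuations, the POA of CE is exactly $2$, and the POA of BNE is at most $(3+\sqrt2)/2$.
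\end{theorem}

\begin{proof}
In a CE, apply \eqref{eq:ce} conditionally on the agent's bid and average over that bid. Since $\pi=\E B+\E b$, we obtain \eqref{eq:local} with $\gamma=1$. In a BNE, average \eqref{eq:bne} over the bids of a fixed type. Since $\E B\le\pi$, we obtain \eqref{eq:local} with $\gamma=(1+\sqrt2)/2$. Lemma~\ref{lem:global} gives both upper bounds. The POA of PNE, and hence of CE, is at least $2$ by \cite{CV16}.
\end{proof}

\subsection{Lower Bounds}

We now show that the bound of $2$ extends neither to CCE nor to BNE.

\begin{theorem}\label{thm:lb-cce}
For concave valuations, the POA of CCE is at least $375/179>2.094$, even with two agents.
\end{theorem}

\begin{proof}
Fix $M\ge1$ and a small $\varepsilon>0$, and let $C=7/8$ and $\theta=C/(M+C)\le1/2$. Agent 1 has valuation $x$ and budget $M$. Agent 2 has valuation $h\min\{x/\theta,1\}$ and budget $C$, where $h\ge C$ is chosen below. The bid profile is
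\[
(b_1,b_2)=\begin{cases}
(0,C)&\text{with probability }\frac{24}{25}(1-\varepsilon),\\
(\frac15,\frac15)&\text{with probability }\frac1{25}(1-\varepsilon),\\
(M,C)&\text{with probability }\varepsilon .
\end{cases}
\]

Agent 2 always receives a share of at least $\theta$, and so has utility at least $h-C$. A fixed bid $z\le C$ yields at most
\[
(1-\varepsilon)h+\frac{\varepsilon h}{\theta}\cdot\frac z{z+M}-z .
\]
For $h$ sufficiently large, this is increasing on $[0,C]$. It is then at most its value at $z=C$, which is $h-C$.

For agent 1, first let $\varepsilon=0$. The utility is $\frac1{25}(\frac12-\frac15)=\frac3{250}$, and a fixed bid $z$ yields
\[
d(z)=\frac1{25}\cdot\frac{5z}{5z+1}+\frac{24}{25}\cdot\frac{8z}{8z+7}-z .
\]
Expanding gives
\[
\frac3{250}-d(z)=\frac{z(100z-9)^2+(2670z^2-472z+21)}{250(5z+1)(8z+7)} .
\]
The quadratic has discriminant $222784-224280<0$. Hence $\max_{z\in[0,M]}d(z)<3/250$. For $\varepsilon>0$, a fixed bid $z$ yields at most $d(z)$, while the utility under the profile is at least $\frac3{250}(1-\varepsilon)-\varepsilon M$. The profile is therefore a CCE for all sufficiently small $\varepsilon$.

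As $\varepsilon\to0$, its liquid welfare tends to $\frac78+\frac1{50}=\frac{179}{200}$. Giving agent 2 the share $\theta$ shows that $\OPT\ge\frac{15}8-\theta$. Let $M\to\infty$.
\end{proof}

\begin{theorem}\label{thm:lb-bne}
The POA of BNE is at least $89/44>2.022$, even with three agents and linear valuations.
\end{theorem}

\begin{proof}
Agent 1 has value $H$ per unit and budget $1$, and bids $1$. Agents 2 and 3 have budget $2$. Agent 2 has value $36/25$ or $0$ per unit, each with probability $1/2$, and bids $1/5$ or $0$, respectively. Agent 3 has value $12/11$ per unit and bids $0$.

Each expected utility is concave in the agent's own positive bid, so it suffices to check derivatives. For agent 1, the derivative at the budget is $\frac H2\cdot\frac{1/5}{36/25}-1$, which is positive for $H\ge15$. For the high type of agent 2, it is $\frac{36}{25}\cdot(\frac65)^{-2}-1=0$. For agent 3, it is $\frac{12}{11}\big(\frac12+\frac12\cdot\frac56\big)-1=0$. The low type of agent 2 clearly prefers to bid $0$. Thus the profile is a BNE, and
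\[
\LW=1+\frac12\cdot\frac{36}{25}\cdot\frac16=\frac{28}{25}.
\]
Give agent 1 the share $1/H$, and give the rest to whichever of agents 2 and 3 values it more. As $H\to\infty$, the resulting liquid welfare tends to $1+\frac{18}{25}+\frac6{11}=\frac{623}{275}$. The ratio tends to $623/308=89/44$.
\end{proof}

The exact POA of CCE and of BNE for concave valuations remains open.

\appendix
\section{Missing Material of Section 5}

\subsection{Proof of Claim~\ref{claim}}\label{app:claim}

(a) By the AM--GM inequality,
\[
y+\frac B6=\frac1{1+6B}+\frac{1+6B}{36}-\frac1{36}\ \ge\ \frac13-\frac1{36}=\frac{11}{36}.
\]

\medskip\noindent
(b) Let $u=\sqrt B$. Maximizing over $b\ge0$ gives $\frac{25}{36}x-b\le\max\{0,\frac56-u\}^2$. If $u\ge5/6$, the inequality follows from (a). Otherwise, we compute
\[
y+\frac{u^2}6-\Big(\frac56-u\Big)^2-\frac{11}{36}=\frac{u\,(10-41u+60u^2-30u^3)}{6(1+6u^2)} .
\]
The cubic has derivative $-1-10(3u-2)^2<0$ and equals $5/36$ at $u=5/6$. It is therefore positive on $[0,5/6]$.

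\medskip\noindent
(c) We have $y/x=y+yB/b$ and $yB=(1-y)/6$. By the AM--GM inequality, $yB/b+b\ge2\sqrt{(1-y)/6}$. Thus
\[
\frac yx+b+\frac B6\ \ge\ y+(1-y)\Big(\sqrt{\tfrac23}\,(1-y)^{-1/2}+\frac1{36y}\Big).
\]
Since $\sqrt{2/3}\ge4/5$ and $(1-y)^{-1/2}\ge1+y/2$, the last bracket is at least
\[
\frac45+\frac{2y}5+\frac1{36y}\ \ge\ \frac45+\frac2{\sqrt{90}}\ >\ 1 . \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:foc}}\label{app:foc}

Since $v$ is non-decreasing, $0$ is a supergradient of $v$ at $1$. We take $g=0$ whenever $x=1$.

\case{Case 1:} $b>0$. Here $x=b/(b+B)>0$. The function $z\mapsto v(z/(z+B))$ is concave on $(0,\infty)$ and takes values in $[0,v(1)]$, so its difference quotients near $b$ are uniformly bounded. Its one-sided derivatives at $b$ are $v'_\pm(x)\,x(1-x)/b$, read as $0$ if $B=0$. As $b$ is an interior maximizer of the expected utility, dominated convergence gives
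\[
\E[v'_+(x)\,x(1-x)]\ \le\ b\ \le\ \E[v'_-(x)\,x(1-x)] .
\]
A suitable fixed convex combination $g$ of $v'_+(x)$ and $v'_-(x)$ therefore satisfies $b=\E[gx(1-x)]$. Since $B=b(1-x)/x$, Cauchy--Schwarz yields
\[
\E B=\E[gx(1-x)]\cdot\E\Big[\frac{1-x}x\Big]\ \ge\ \big(\E[\sqrt g\,(1-x)]\big)^2 .
\]

\case{Case 2:} $b=0$. Here $x=0$ on the event $\{B>0\}$. No bid $z\in(0,c]$ is profitable, so
\[
\E\big[(v(1)-v(x))\mathbf 1_{B=0}\big]+\E\Big[v\Big(\frac z{z+B}\Big)\mathbf 1_{B>0}\Big]\ \le\ z .
\]
Both terms are non-negative. Letting $z\to0$ shows that $v(x)=v(1)$ almost surely on $\{B=0\}$, and we set $x=1$ on that event. Then $x(1-x)=0$, so the first assertion holds.

If $B=0$ almost surely, we are done. Otherwise, dividing by $z$ and applying Fatou's lemma gives $v'_+(0)\,\E[B^{-1}\mathbf 1_{B>0}]\le1$. In particular $v'_+(0)$ is finite, and we take $g=v'_+(0)$ on $\{B>0\}$. By Cauchy--Schwarz,
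\[
\E B\ \ge\ v'_+(0)\,\E[B^{-1}\mathbf 1_{B>0}]\,\E B\ \ge\ v'_+(0)\Pr[B>0]^2=\big(\E[\sqrt g\,(1-x)]\big)^2 . \tag*{\qedsymbol}
\]

\end{document}
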